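# A short proof that Σ¹₂ filter-Laver measurability is equivalent to ω₁ being inaccessible to reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khomskii proved that, for an analytic filter $F$ on $\omega$, all $\mathbf\Sigma^1_2$ sets are $\mathbb L_F$-measurable if and only if $\omega_1^{L[r]}<\omega_1$ for every real $r$. We give a short proof from textbook facts. Its main step is to take the union of uncountably many trees. It needs no rank analysis, mad families or elementary submodels, and no characterization of measurability by generic reals. It applies to every $\mathbf\Sigma^1_2$ filter with the Baire property, and so also to coanalytic filters.

## 1. Introduction

Filters are on $\omega$, are proper, and contain the cofinite sets. Let $F$ be a filter. An *$F$-tree with stem $s$* is a tree $T\subseteq\omega^{<\omega}$ such that $s\in T$, every node of $T$ is comparable with $s$, and
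$$\{n: t^\frown n\in T\}\in F\quad\text{whenever } s\subseteq t\in T.$$
The $F$-trees, ordered by inclusion, form the poset $\mathbb L_F$. We write $[T]$ for the set of branches of $T$. A set $A\subseteq\omega^\omega$ is

- *$F$-nowhere dense* if every $F$-tree contains an $F$-tree $S$ with $[S]\cap A=\varnothing$;
- *$F$-meager* if it is a countable union of $F$-nowhere dense sets;
- *$\mathbb L_F$-measurable* if every $F$-tree contains an $F$-tree $S$ such that $[S]\cap A$ or $[S]\setminus A$ is $F$-meager.

**Theorem.** *Let $F$ be an analytic filter or, more generally, a $\mathbf\Sigma^1_2$ filter with the Baire property in $2^\omega$. The following are equivalent.*

(a) *Every $\mathbf\Sigma^1_2$ subset of $\omega^\omega$ is $\mathbb L_F$-measurable.*

(b) *$\omega_1^{L[r]}<\omega_1$ for every real $r$.*

### Previous work

Brendle and Löwe proved this equivalence for Hechler forcing [2, Theorem 5.11], using a theorem of Łabędzki and Repický [10, Theorem 6.2]. Khomskii proved it for all analytic filters [9, Theorem 5.7]. His proof, the simplest I know of, follows the same plan and has two parts.

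1. Statement (a) holds if and only if, for each $r$, the reals that are not $\mathbb L_F$-generic over $L[r]$ form an $F$-meager set. This is deduced from Ikegami's general characterization theorem [6], after computing the complexity of the ideal. In [2], the corresponding step goes through the characterizations of $\mathbf\Delta^1_2$ Cohen, Laver and Hechler measurability.
2. As $a$ ranges over a family that is maximal almost disjoint modulo the dual ideal of $F$, an $F$-meager set contains only countably many of the sets $(\omega\setminus a)^\omega$. The proof uses ordinal ranks of dense sets, in the style of Baumgartner and Dordal [1], and a countable elementary submodel. A large enough family is supplied by [3].

Later related results on Hechler forcing [4, 5] also use rank analysis.

### What is new

The main new ingredient is Lemma 1. It compares the meager ideals of different filters by a counting argument of a few lines, and it replaces the rank argument in part 2. We keep the test sets $(\omega\setminus a)^\omega$ of [10].

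We also bypass the hard direction of part 1, by using an Ulam matrix [13] built in $L[r]$. As a result, the proof of (a)⇒(b) involves no forcing or generic reals, and uses only the Baire property of $F$. A related passage from a union of small sets to a saturated ideal appears, in a choiceless setting, in [5].

The proof of (b)⇒(a) is Solovay's argument [11], and uses only that $F$ is $\mathbf\Sigma^1_2$. We give it in full. We also reprove the classical Lemma 2.

We quote only the following textbook facts.

- Analytic sets have the Baire property. A subset of $2^\omega$ that has the Baire property and is invariant under finite changes is meager or comeager [8].
- The forcing theorem, and Shoenfield's theorem that $\Sigma^1_2$ statements are absolute for inner models containing their parameters [7].
- For a real $r$, the model $L[r]$ satisfies ZFC + CH, and the sets that are hereditarily countable in it lie in $L_{\omega_1}[r]$. Unboundedly many countable levels $L_\delta[r]$ satisfy $\mathrm{ZF}^-$, and each of them correctly computes an initial segment of the canonical wellorder of $L[r]$ [7, Chapter 13].
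- A set of reals that is $\Sigma_1$-definable with parameters over the hereditarily countable sets $HC$ is $\mathbf\Sigma^1_2$ [7, Lemma 25.25].

## 2. Four observations

The following standard observations hold for every filter $F$.

**(O1)** *If $S,T$ are $F$-trees, and the stem of $S$ lies in $T$ and extends the stem of $T$, then $S\cap T$ is an $F$-tree.*

This holds because $F$ is closed under intersections. In particular, two $F$-trees with the same stem, or with a common branch, intersect in an $F$-tree.

**(O2)** *If $T$ is an $F$-tree, then $[T]$ is not $F$-meager.*

Given $F$-nowhere dense sets $N_n$, choose $F$-trees $T\supseteq T_0\supseteq T_1\supseteq\cdots$ with strictly increasing stems and $[T_n]\cap N_n=\varnothing$. The union of the stems lies in $[T]\setminus\bigcup_nN_n$.

Call $E\subseteq\omega^{<\omega}$ *unavoidable* if every $F$-tree has a node in $E$ that extends its stem. For example, the stems of a dense subset of $\mathbb L_F$ form an unavoidable set. The next observation is immediate from (O1).

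**(O3)** *If $E$ is unavoidable and $T^s$ is an $F$-tree with stem $s$ for each $s\in E$, then the complement of $\bigcup_{s\in E}[T^s]$ is $F$-nowhere dense.*

**(O4)** *In a family of pairwise disjoint $\mathbb L_F$-measurable sets, all but countably many are $F$-meager.*

Let $A$ be measurable and not $F$-meager. Then $[T_A]\setminus A$ is $F$-meager for some $F$-tree $T_A$. Otherwise the trees $T$ with $[T]\cap A$ $F$-meager would be dense. Choosing one of them for each stem that occurs and applying (O3), we would find that $A$ is $F$-meager. If $A$ and $B$ are two such sets and are disjoint, then $[T_A\cap T_B]$ is $F$-meager. By (O1) and (O2), the stems of $T_A$ and $T_B$ differ. There are only countably many stems.

## 3. The key lemma

Note that if $F\subseteq G$ are filters, then every $F$-tree is a $G$-tree.

**Lemma 1.** *Let $G_i$ $(i\in I)$ be filters containing $F$, with $G_i\cap G_j=F$ for $i\ne j$. Then every $F$-meager set is $G_i$-meager for all but countably many $i$.*

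*Proof.* It suffices to show that an $F$-nowhere dense set $N$ is $G_i$-nowhere dense for all but countably many $i$. Suppose not. Then for uncountably many $i$ we can choose a $G_i$-tree $T_i$ such that every $G_i$-tree contained in $T_i$ has a branch in $N$. We may assume that all the $T_i$ have the same stem $s$.

Call a node *rare* if it lies in $T_i$ for only countably many $i$. Discard every $i$ for which $T_i$ contains a rare node. There are countably many nodes, so this discards only countably many indices. Let $T$ be the union of the remaining trees.

Each node $t\supseteq s$ of $T$ lies in $T_i\cap T_j$ for two distinct remaining indices $i,j$. Hence
$$\{n:t^\frown n\in T\}\in G_i\cap G_j=F.$$
So $T$ is an $F$-tree with stem $s$. Take an $F$-tree $S\subseteq T$ with $[S]\cap N=\varnothing$. Its stem extends $s$ and lies in some $T_i$. By (O1) for $G_i$, the tree $S\cap T_i$ is a $G_i$-tree. It has no branch in $N$, contradicting the choice of $T_i$. ∎

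To obtain such filters we use a classical fact due to Jalali-Naini and Talagrand (see [12]). Call $a\subseteq\omega$ *positive* if it meets every member of $F$. Equivalently, $a$ is not in the dual ideal $F^-=\{\omega\setminus b:b\in F\}$.

**Lemma 2.** *If $F$ has the Baire property, there are pairwise disjoint finite sets $u_n$ $(n<\omega)$ such that $\bigcup_{n\in W}u_n$ is positive for every infinite $W\subseteq\omega$.*

*Proof.* The ideal $F^-$ has the Baire property and is invariant under finite changes, so it is meager or comeager in $2^\omega$. Complementation is a homeomorphism taking it onto the disjoint set $F$, so it is meager. Cover it by nowhere dense sets $K_0\subseteq K_1\subseteq\cdots$.

Choose $0=m_0<m_1<\cdots$ and $u_n\subseteq[m_n,m_{n+1})$ so that $a\cap[m_n,m_{n+1})=u_n$ implies $a\notin K_n$. To do this, extend a finite binary pattern starting at $m_n$ once for each of the finitely many possible values of $a\cap m_n$. If $W$ is infinite, then $\bigcup_{n\in W}u_n$ lies outside infinitely many $K_n$, and hence outside all of them. ∎

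Suppose that $F$ has the Baire property. Reindex the sets $u_n$ by $2^{<\omega}$, and for $z\in2^\omega$ put
$$a_z=\bigcup_{k<\omega}u_{z\restriction k},\qquad X_z=(\omega\setminus a_z)^\omega .$$
The sets $a_z$ are positive, and $a_z\cap a_w$ is finite for $z\neq w$.

**Corollary 3.** *Each $X_z$ is $F$-nowhere dense, but $\bigcup_{z\in Z}X_z$ is not $F$-meager for any uncountable $Z\subseteq2^\omega$.*

*Proof.* Since $a_z$ is positive, the stem of any $F$-tree can be extended within the tree by an element of $a_z$. This proves the first claim.

Let $G_z=\{b\subseteq\omega:b\cup a_z\in F\}$. This is a filter containing $F$. It is proper because $a_z$ has finite intersection with a positive set, so that $a_z\notin F$. If $z\ne w$ and $b\in G_z\cap G_w$, then $b\cup(a_z\cap a_w)\in F$, and so $b\in F$. Thus Lemma 1 applies.

Since $\omega\setminus a_z\in G_z$, the set $X_z$ is the set of branches of a $G_z$-tree. By (O2) it is not $G_z$-meager. So an $F$-meager set contains $X_z$ for only countably many $z$. ∎

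## 4. Proof of (a)⇒(b)

Assume (a), and suppose that $\omega_1^{L[r]}=\omega_1$. Enlarging $r$, we may assume that it codes $\langle u_s:s\in2^{<\omega}\rangle$. For $\alpha<\omega_1$, use the canonical wellorder of $L[r]$ to define $z_\alpha$ as the $\alpha$-th element of $2^\omega\cap L[r]$, and $e_\alpha$ as the least surjection $\omega\to\alpha+1$ in $L[r]$.

Let $X=\bigcup_{\alpha<\omega_1}X_{z_\alpha}$. For $x\in X$, let $\rho(x)$ be the least $\alpha$ with $x\in X_{z_\alpha}$. Form the Ulam matrix
$$A_{n,\beta}=\{x\in X: e_{\rho(x)}(n)=\beta\}\qquad(n<\omega,\ \beta<\omega_1).$$

Each $A_{n,\beta}$ is $\mathbf\Sigma^1_2$. Indeed, $x\in A_{n,\beta}$ if and only if there are a countable level $L_\delta[r]\models\mathrm{ZF}^-$ and $\alpha<\delta$ such that $e_\alpha$ and $\langle z_\gamma:\gamma\le\alpha\rangle$, as defined in that level, exist and satisfy
$$e_\alpha(n)=\beta\quad\text{and}\quad x\in X_{z_\alpha}\setminus\bigcup_{\gamma<\alpha}X_{z_\gamma}.$$
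(The real $x$ need not belong to the level.) This is a $\Sigma_1$ condition over $HC$ with parameters $r$ and $\beta$.

For fixed $n$, the sets $A_{n,\beta}$ are pairwise disjoint. By (a) and (O4), $A_{n,\beta}$ is $F$-meager for all but countably many $\beta$. So we can fix one $\beta<\omega_1$ such that $A_{n,\beta}$ is $F$-meager for every $n$. If $\rho(x)\ge\beta$, then $\beta$ is in the range of $e_{\rho(x)}$. Therefore
$$X=\bigcup_{\alpha<\beta}X_{z_\alpha}\ \cup\ \bigcup_{n<\omega}A_{n,\beta}.$$
This is a countable union of $F$-meager sets, contradicting Corollary 3. ∎

## 5. Proof of (b)⇒(a)

Assume (b). Let $A=\{x:\varphi(x,r)\}$, where $\varphi$ is $\Sigma^1_2$ and $r$ is chosen so that $F$ is also $\Sigma^1_2(r)$. The model $M=L[r]$ has only countably many reals. By Shoenfield's theorem, $P=\mathbb L_F\cap M$ is the poset $\mathbb L_F$ as computed in $M$.

Let $D\in M$ be dense in $P$, and let $E$ be its set of stems. The statement "some $F$-tree has no node in $E$ extending its stem" is $\Sigma^1_2(r,E)$. It is false in $M$, and hence false in $V$. So $E$ is unavoidable. Choose in $M$ a sequence $\langle T^s:s\in E\rangle$ of members of $D$ such that $T^s$ has stem $s$. By (O3), the set
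$$N_D=\omega^\omega\setminus\bigcup_{s\in E}[T^s]$$
is $F$-nowhere dense. Each chosen sequence is coded by a real of $M$, so there are only countably many sets $N_D$. Their union $N$ is $F$-meager.

Let $x\notin N$. Then $H_x=\{T\in P:x\in[T]\}$ is a filter on $P$ by (O1), and it meets every dense $D\in M$. So it is $M$-generic, and the union of its stems is $x$. Let $\dot x$ name the union of the stems in the generic filter, and put
$$O=\bigcup\{[T]:T\in P\text{ and }T\text{ forces }\varphi(\dot x,\check r)\text{ over }M\}.$$
By Shoenfield's theorem and the forcing theorem, for all $x\notin N$,
$$x\in A\iff M[H_x]\models\varphi(x,r)\iff x\in O.$$

Now let $U$ be any $F$-tree. If $[U]\cap O=\varnothing$, then $[U]\cap A\subseteq N$. Otherwise $U$ shares a branch with one of the trees $T$ in the definition of $O$. Then $U\cap T$ is an $F$-tree by (O1), and $[U\cap T]\setminus A\subseteq N$. So $A$ is $\mathbb L_F$-measurable. ∎
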